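\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}

\title{Lie point symmetries and first integrals in new variables:\\ only three tops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Marcelli and Nucci obtained first integrals from Lie point symmetries by eliminating one unknown, and asked whether their method can find further integrable cases of the heavy top. We allow elimination along any vector field whose coefficients can be written by quadratures, so that no unknown has to be missing from the integral. We prove that, unless this field is a combination of the flow and the scaling, a fourth integral is obtained only for the tops of Euler, Lagrange and Kowalevski. Moreover, no other top has a Liouvillian fourth integral, however multivalued, or a new Liouvillian symmetry field.
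\end{abstract}
{\bf Running title:} Lie symmetries \& first integrals: only three tops

\section{Introduction}

In 1888 the Paris Academy gave the Bordin prize to Kowalevski for a third integrable case of the motion of a heavy body about a fixed point \cite{Kow}. Whether a fourth case exists depends on which functions are admitted as first integrals, since near a regular point every system has a full set of them. Husson \cite{Hus} proved that there is no fourth case with an algebraic integral. Ziglin \cite{Zig} proved the same for single-valued meromorphic integrals, and Maciejewski and Przybylska \cite{MP} gave a Galoisian proof for symmetric bodies.

Lie group analysis leads to a different class of integrals. Following \cite{Nuc}, Marcelli and Nucci \cite{MN} eliminated one unknown from a first order system and computed the point symmetries of the result. This gives the integrals in which that unknown does not appear. They need only be defined locally, so the theorems of Husson and Ziglin do not cover them. In \cite{MN} the Kowalevski top was recovered in this way, and it was asked whether other integrable cases could be found.

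The closest later work is by Popov and Strelcyn \cite{PS}. They showed, for complex parameters, that a fourth integral missing one of the six standard unknowns exists only in the known cases. Moulin-Ollagnier, Popov and Strelcyn \cite{MPS} extended the study to level manifolds of the classical integrals. However, missing an unknown is a property of the coordinates. These results concern six directions of elimination, and each change of variables offers new ones.

Here we settle the question for all directions that can be written with algebraic functions, exponentials and quadratures (Theorem~\ref{main}). For real bodies this contains the theorem of \cite{PS}. It also extends Husson's theorem from algebraic to Liouvillian integrals, and determines all Liouvillian symmetry fields. Non-solvable Galois groups of variational equations are a known obstruction to integration by quadratures \cite{Cas}. The groups studied in \cite{MP}, though, belong to symmetric bodies at zero area constant, where the Goryachev--Chaplygin top is integrable. Our proof covers every body and uses no earlier non-integrability theorem.

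Several ideas are borrowed. Resonances, and the periodic solutions born from them, go back to Poincar\'e \cite{Poi}. Kozlov showed that the triaxial top has infinitely many effective resonances, and used resonances against symmetry fields \cite{Koz}. Complex scalings of the top appear in \cite{Hus}, and the role of an extreme harmonic and its neighbour in \cite{KT}. We apply these tools to multivalued invariant directions, including directions transverse to the levels of the known integrals.

Section 2 describes the method and section 3 states the theorem. Sections 4 and 5 contain the two steps of the proof, and section 6 some final comments.

\section{Outline of the method}

Consider an analytic system $\dot w=F(w)$ in $N\ge3$ unknowns. We regard vector fields as derivations. Let $Y$ be a vector field such that $F$, $Y$ and $[Y,F]$ are linearly independent. Take $N-1$ independent local invariants $u_j$ of $Y$. Since $[Y,F]$ is not parallel to $Y$, we can number them so that $Y(Fu_1)\neq0$. Then $v=\dot u_1$ serves as the last coordinate, and the system becomes
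\begin{equation}\label{mixed}
\ddot u_1=f_1(u,\dot u_1),\qquad \dot u_j=f_j(u,\dot u_1)\quad(2\le j\le N-1).
\end{equation}
We call this \emph{elimination along $Y$}. In \cite{MN}, $Y=\partial/\partial w_s$, and the integrals of the top appear in symmetries of the following form.

\begin{proposition}
The operator $\Phi(u)\partial_t$ generates a Lie point symmetry of \eqref{mixed} if and only if $\Phi$ is a first integral.
\end{proposition}

\begin{proof}
If $\Phi$ is a first integral, the group translates each solution by a constant time. Conversely, the determining equation of the $j$-th first order equation is $(f_j-v\,\partial_vf_j)\,F\Phi=0$. The independence of $F$, $\partial_v$ and $[\partial_v,F]$ means that the first factor is nonzero for some $j\geq2$.
\end{proof}

Thus the integrals obtained are exactly the solutions of
\begin{equation}\label{det}
F\Phi=0,\qquad Y\Phi=0 .
\end{equation}
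These equations can be written in the original unknowns, and we consider them for every $Y$ not parallel to $F$. As in \cite{PS}, one completes them by Lie brackets and applies the theorem of Frobenius. Every nonconstant first integral $\Phi$ solves \eqref{det} for a suitable $Y$, namely one of the fields $\Phi_{w_i}\partial_{w_j}-\Phi_{w_j}\partial_{w_i}$. So no unknown has to be missing. What matters is whether $Y$ can be written down.

From now on $F$ is rational, $\KK=\CC(w)$, and a bar denotes algebraic closure. A field $\LL$ of meromorphic functions on a domain of $\CC^N$ is \emph{Liouvillian} if it is reached from $\KK$ by finitely many steps $\KK_{j+1}=\KK_j(x)$, where $x$ is algebraic over $\KK_j$, or $dx$ has coefficients in $\KK_j$, or $dx/x$ does. Elements of such a field, and vector fields with coefficients in it, are called Liouvillian.

The operator $\nabla Z=[F,Z]$ acts on the space $\LL^N/\LL F$ of vector fields modulo $F$. A subspace is \emph{invariant} if $\nabla$ maps it into itself. The next lemma is Liouville's classical argument for the Riccati equation; see \cite{Sin,ACPW} for related results.

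\begin{lemma}\label{descent}
Let $\cE$ be an invariant subspace with a rational basis. If $\cE$ contains an invariant line over a Liouvillian field, then it contains one over $\overline\KK$.
\end{lemma}

\begin{proof}
In that basis, an invariant line is given by a vector $z\ne0$ with $Fz+\mathcal Az=\mu z$, where $\mathcal A$ is a matrix over $\KK$. It suffices to descend from $\overline{\KK_j(x)}$ to $\overline{\KK_j}$ when $x$ is transcendental. Embed the first field in the Puiseux series in $1/x$ over the second. Since $Fx$ or $Fx/x$ lies in $\KK_j$, the derivation $F$ acts termwise and does not raise the degree in $x$. Normalize $z$ so that one entry is $1$ and all entries have degree at most $0$. Then $\mu$ has degree at most $0$. The terms of degree $0$ give a nonzero solution over $\overline{\KK_j}$.
\end{proof}

\section{The heavy top in new variables}

Let $A,B,C>0$ be the principal moments of inertia, and let $c\in\mathbb R^3$ be the weight times the position of the center of mass. The Euler--Poisson field $F$ is given by
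\begin{equation}\label{EP}
\dot M=M\times\omega+\gamma\times c,\qquad \dot\gamma=\gamma\times\omega,\qquad
\omega=(M_1/A,M_2/B,M_3/C).
\end{equation}
With $T=\frac12M\cdot\omega$, the known integrals are
\[
h=T+c\cdot\gamma,\qquad k=M\cdot\gamma,\qquad m=\gamma\cdot\gamma .
\]
We write $p=(h,k,m)$. The integral $k$, which was out of reach in \cite{MN}, solves \eqref{det} with $Y=M_1\partial_{M_1}-\gamma_1\partial_{\gamma_1}$. The scaling field $S=M\cdot\partial_M+2\gamma\cdot\partial_\gamma$ satisfies $[S,F]=F$ and $Sh=2h$.

A top is \emph{classical} if, in suitable principal axes, one of the following holds:
\begin{description}
\item{(Euler)} $c=0$;
\item{(Lagrange)} $A=B$ and $c_1=c_2=0$, which includes all bodies with $A=B=C$;
\item{(Kowalevski)} $A=B=2C$ and $c_3=0$.
\end{description}

\begin{theorem}\label{main}
Suppose that the top is not classical.
\begin{description}
\item{\rm(a)} Let $Y$ be any Liouvillian vector field with $Y\wedge F\wedge S\not\equiv0$. Then every local solution of $F\Phi=Y\Phi=0$ satisfies
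\begin{equation}\label{dep}
d\Phi\wedge dh\wedge dk\wedge dm=0 .
\end{equation}
Here $\Phi$ may be holomorphic on a complex open set, or $C^1$ on a real one.
\item{\rm(b)} Every Liouvillian first integral satisfies \eqref{dep}.
\item{\rm(c)} Every Liouvillian vector field $Y$ with $[F,Y]\wedge F=0$ is a combination of $F$ and $S$, with functions as coefficients.
\end{description}
For a classical top all three statements fail.
\end{theorem}

The condition on $Y$ in (a) is needed. For every top, $F\Phi=S\Phi=0$ has four independent local solutions, and functions of $p$ account for only two. The six coordinate fields satisfy the condition, since $m/h^2$ is annihilated by $F$ and $S$ and depends on every unknown.

Among vector fields modulo $F$, consider the invariant subspaces
\[
\cE=\{Z: Zh=0\},\qquad \cV=\{Z:Zh=Zk=Zm=0\},
\]
of dimensions $4$ and $2$. In sections 4 and 5 we prove, in turn, the following.

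\begin{proposition}\label{PV}
For a non-classical top, $\cV$ has no invariant line over $\overline\KK$.
\end{proposition}

\begin{proposition}\label{PE}
For a non-classical top, $\cE$ has no invariant line over $\overline\KK$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{PE} and Lemma~\ref{descent}, $\cE$ has no invariant line over any Liouvillian field $\LL$.

(a) Let $\cD$ be the span of $Y,\nabla Y,\nabla^2Y,\dots$ over $\LL$. The subspace $\cD\cap\cV$ is invariant, so it is $0$ or $\cV$. Suppose it is $0$. Then $Z\mapsto(Zh,Zk,Zm)$ embeds $\cD$ in $\LL^3$ and turns $\nabla$ into the componentwise action of $F$. Take the reduced echelon basis of the image. Applying $F$ to one of its vectors gives a vector of the image with zero pivot entries, hence zero. So $\cD$ has a basis annihilated by $\nabla$. Some member $Z$ of this basis is not a multiple of $S$, because $Y$ is not. Then $Z-(Zh/2h)S$ is a nonzero element of $\cE$ annihilated by $\nabla$, which is impossible.

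Hence $\cD\supset\cV$. A function annihilated by two fields is annihilated by their bracket; for a $C^1$ function, compute in the sense of distributions. Therefore $d\Phi$ vanishes on $\ker dp$ at generic points, and \eqref{dep} follows by continuity.

(b) Otherwise $\cV\cap\ker d\Phi$ would be an invariant line.

(c) Here $\dim\cD\le1$, so $\cD\supset\cV$ is impossible. By the proof of (a), $Y\wedge F\wedge S\equiv0$.

Finally, each classical top has a well-known polynomial fourth integral that does not contain $\gamma_3$. It violates (a) with $Y=\partial_{\gamma_3}$, and also (b). Its Hamiltonian vector field violates (c).
\end{proof}

\section{Finding the three tops}

We use the Andoyer--Deprit variables \cite{Dep,BM}. Put $\lambda=L/G$, $\sigma=\sqrt{1-\lambda^2}$, $s=\sqrt{m-k^2/G^2}$, and
\begin{equation}\label{AD}
\begin{split}
M&=(G\sigma\sin l,\ G\sigma\cos l,\ L),\\
\gamma&=\frac{k}{G^2}M+s\cos g\,(\lambda\sin l,\lambda\cos l,-\sigma)+s\sin g\,(\cos l,-\sin l,0).
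\end{split}
\end{equation}
For fixed $k$ and $m$, system \eqref{EP} is canonical, with momenta $L,G$, angles $l,g$, and the energy as Hamiltonian. The quantities $L,G,e^{il},e^{ig},k,m$ are algebraic functions of $M,\gamma$, and conversely.

For rational $\alpha,\beta,\kappa$, the substitution
\begin{equation}\label{scale}
(e^{il},e^{ig},k,m)\longmapsto(\ep^{-\alpha}e^{il},\ \ep^{-\beta}e^{ig},\ \ep^{\kappa}k,\ \ep^{2\kappa}m)
\end{equation}
is algebraic and canonical. It multiplies the harmonic $e^{i(jl+j'g)}$ of $c\cdot\gamma$ by $\ep^{\kappa-\alpha j-\beta j'}$. It preserves $T$ if $\alpha=0$ or $A=B$. We shall choose the exponents so that the Hamiltonian becomes a polynomial
\[
H_\ep=H_0+\ep H_1+O(\ep^2).
\]
For $\ep\ne0$ this is the same top in other variables. The choice $(\alpha,\beta,\kappa)=(0,0,1)$ gives $H_\ep=T+\ep\,c\cdot\gamma$, and we call it the \emph{Euler scaling}.

\subsection{Using resonances}

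In each case below, $H_0$ does not depend on the angle $\varphi$ of a canonical pair $(J,\varphi)$. We take a section on which one variable of the other pair is constant. Its coordinates are $(p,J,\varphi)$, where $h$ is the value of $H_\ep$ and $k,m$ are the rescaled constants. Follow an unperturbed solution along a path in complex time that returns to the section. Since $\dot J=-\ep\,\partial_\varphi H_1+O(\ep^2)$, the return map $P_\ep$ preserves $p$ and has the form
\begin{equation}\label{ret}
J\mapsto J-\ep\Psi_\varphi+O(\ep^2),\qquad
\varphi\mapsto\varphi+\rho(p,J)+O(\ep),\qquad \Psi=\int H_1\,dt .
\end{equation}
The integral is taken along the unperturbed path, and all terms are holomorphic.

A \emph{resonance} is a piece of a hypersurface $J^2/h=\text{const}$ on which $\rho\in2\pi\mathbb Z$ and $\rho_J\neq0$. It is \emph{active} if on it $\Psi$ is a nonconstant trigonometric polynomial in $\varphi$.

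\begin{lemma}\label{res}
Suppose that a generic section has active resonances for infinitely many values of $J^2/h$. Then $\cV$ has no invariant line over $\overline\KK$.
\end{lemma}

\begin{proof}
Suppose there is such a line. Together with its conjugates over $\KK$, it defines finitely many planes containing $F$ at a generic point of $\CC^6$. The lift of $F$ to the Grassmann bundle is tangent to the Zariski closure of this set of planes. So the flow preserves the set along every time path.

On the section we obtain finitely many directions tangent to the levels of $p$, and $P_\ep$ permutes them. Their slopes $z=dJ/d\varphi$ are algebraic functions of $(p,J,e^{i\varphi},\ep)$, or identically $\infty$. We apply Puiseux's theorem with parameters. There is an algebraic hypersurface in the variables $(p,J,e^{i\varphi})$ such that, near any point outside it, each branch is identically $0$ or $\infty$, or has the form
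\[
z=\ep^q\,\zeta(p,J,\varphi,\ep^{1/r}),\qquad \zeta\text{ holomorphic},\qquad \zeta_0=\zeta|_{\ep=0}\ne0 .
\]
Some active resonance $R$ is not contained in that hypersurface. We work near a generic point of $R$, where $\Psi_{\varphi\varphi}\neq0$. This point is fixed by $P_0$, so a power of $P_\ep$ preserves each branch. Passing to that power multiplies $\rho$ and $\Psi|_R$ by a positive integer. Hence we may assume that $P_\ep$ preserves $z$.

The case $z\equiv\infty$ is excluded by $\rho_J\neq0$. Otherwise, invariance means
\begin{equation}\label{slope}
(z\circ P_\ep)\bigl(1+\rho_Jz+O(\ep)+O(\ep z)\bigr)
=z-\ep\Psi_{\varphi\varphi}+O(\ep z)+O(\ep^2).
\end{equation}
Points of $R$ move by $O(\ep)$, so there $z\circ P_\ep=z(1+O(\ep))$. Thus on $R$
\[
\rho_Jz^2+\ep\Psi_{\varphi\varphi}=O(\ep z^2)+O(\ep z)+O(\ep^2).
\]
If $q<1/2$, the first term on the left dominates all others. If $q>1/2$ or $z\equiv0$, the second does. Hence $q=1/2$, and $\rho_J\zeta_0^2=-\Psi_{\varphi\varphi}$ on $R$.

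The terms of order $\ep^{1/2}$ in \eqref{slope} now give $\zeta_0\circ P_0=\zeta_0$ in a full neighbourhood. Differentiating in $J$ and restricting to $R$ gives $\rho_J\,\partial_\varphi\zeta_0=0$. So $\Psi_{\varphi\varphi\varphi}=0$ on $R$, which is impossible for a nonconstant trigonometric polynomial.
\end{proof}

\subsection{Eliminating the triaxial bodies}\label{tri}

Let $B$ lie strictly between $A$ and $C$, and let $c\neq0$. After interchanging the first and third axes if necessary, either $c_3\ne0$ or $c=(0,c_2,0)$. We use the Euler scaling, with $(J,\varphi)=(G,g)$ and a real section $l=\text{const}$. Here
\[
H_0=\tfrac12(G^2-L^2)f(l)+\frac{L^2}{2C},\qquad f(l)=\frac{\sin^2l}{A}+\frac{\cos^2l}{B}.
\]
Let $\delta=2h/G^2$ lie strictly between $1/B$ and $1/C$. For one sign of $L$, the real motions satisfy $\dot l=G\sqrt{(\delta-f)(1/C-f)}>0$ and $\dot g=Gf$. Letting $l$ increase by $2\pi$, we get
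\[
\rho=\int_0^{2\pi}\frac{f\,dl}{\sqrt{(\delta-f)(1/C-f)}} .
\]
Thus $d\rho/d\delta\ne0$, and $\rho\to\infty$ as $\delta\to1/B$. For each large integer $n$ there is a resonance $\delta=\delta_n$ with $\rho=2\pi n$.

On this resonance, \eqref{AD} gives $\gamma=kM/G^2+s\operatorname{Re}(e^{i\varphi}v)$, where
\[
v(t)=e^{i(g-\varphi)}(\lambda\sin l-i\cos l,\ \lambda\cos l+i\sin l,\ -\sigma)
\]
does not depend on $\varphi,k,m$. It satisfies
\begin{equation}\label{v}
\dot v=v\times\omega,\qquad v\times M=iGv,\qquad v\cdot v=0,
\end{equation}
and these equations determine it up to a constant factor. Let $\tau$ be the time in which $l$ increases by $\pi$. Then
\[
v(t+\tau)=(-1)^n\operatorname{diag}(-1,-1,1)\,v(t).
\]
If $c_3\ne0$, take $n$ even and $j=3$. Otherwise take $n$ odd and $j=2$. In both cases $v_j$ has period $\tau$, and
\begin{equation}\label{Psitri}
\Psi=\text{const}+2c_js\operatorname{Re}\Bigl(e^{i\varphi}\int_0^\tau v_j\,dt\Bigr),
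\end{equation}
where the constant is independent of $\varphi$. We show that the integral is not zero.

The components of $M$ are nonzero multiples of Jacobi's functions cn, sn, dn of a linear function of $t$. Hence $M(t+i\tau')=\operatorname{diag}(-1,1,-1)M(t)$ for some $\tau'>0$, and $M$ has one pole in each cell of the lattice generated by $\tau$ and $i\tau'$. The pole is simple, and all three components of its residue $M_*$ are nonzero. Let $\omega_*$ be the residue of $\omega$. The skew operator $x\mapsto x\times\omega_*$ sends $M_*$ to $-M_*$, so its eigenvalues are $-1,0,1$.

The linear system in \eqref{v} is therefore Fuchsian at the pole, with unipotent local monodromy. Continuation preserves \eqref{v}, so $v$ is an eigenvector of this monodromy. Hence $v$ is meromorphic in $\CC$. By the same uniqueness,
\[
v(t+i\tau')=\mu\operatorname{diag}(-1,1,-1)\,v(t)
\]
with a constant $\mu\ne0$.

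Suppose that $v$ were entire. The logarithmic derivative of a nonzero component would be elliptic with nonnegative residues, hence constant. So the nonzero components would be exponentials. Their exponents would be distinct, because their pairs of multipliers are distinct, and this contradicts $v\cdot v=0$. Thus $v$ has a pole. By the list of eigenvalues, the pole is simple and its residue is a nonzero multiple of $M_*$.

Integrating $v_j$ around a cell now gives
\[
(1\pm\mu)\int_0^\tau v_j\,dt=2\pi i\operatorname{Res}v_j\neq0 .
\]
So infinitely many resonances are active, and Lemma~\ref{res} applies.

\subsection{Eliminating the symmetric bodies}\label{sym}

Consider a symmetric top that is neither Euler's nor Lagrange's. After a change of units and a rotation of the axes, $A=B=1\neq C$ and $c=(0,c_2,c_3)$ with $c_2\ne0$. Put $\nu=1/C-1$. Then $T=\frac12(G^2+\nu L^2)$, and
\begin{equation}\label{pot}
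\begin{split}
c\cdot\gamma={}&c_2\Bigl[\frac{k\sigma}{G}\cos l+\frac s2(\lambda+1)\cos(l+g)+\frac s2(\lambda-1)\cos(l-g)\Bigr]\\
&+c_3\Bigl[\frac{kL}{G^2}-s\sigma\cos g\Bigr].
\end{split}
\end{equation}
We use \eqref{scale} with $\alpha,\beta>0$ and $\kappa=\alpha+\beta$. A single harmonic survives at $\ep=0$:
\[
H_0=T+W,\qquad W=\frac{c_2s\,(G+L)}{4G}\,e^{i(l+g)}.
\]
The canonical pairs are $(J,\varphi)=(L-G,l)$ and $(G,l+g)$, and the section is $G=\text{const}$.

Along an unperturbed solution, $J$ is constant, $W=h-T$, $\dot G=-iW$ and $\dot l=\nu L+W/(G+L)$. With $G$ as the independent variable and $L=G+J$, this gives
\[
dt=\frac{i\,dG}{W},\qquad i\,\frac{dl}{dG}=\frac{\nu L}{T-h}-\frac1{G+L}.
\]
Put $D^2=C\bigl(2h-(1-C)J^2\bigr)$. The roots of $T-h$, and the residues of $\nu L/(T-h)$ at them, are
\[
G_{1,2}=(C-1)J\pm D,\qquad a_{1,2}=(1-C)\Bigl(1\pm\frac{CJ}{D}\Bigr).
\]
In particular $a_1+a_2=2-2C$. Let $\varphi$ now denote the initial value of $l$, and let $\propto$ mean equality up to a nonzero factor independent of $G$ and $\varphi$. Then
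\begin{equation}\label{eil}
e^{il}\propto e^{i\varphi}(G+L)^{-1/2}E,\qquad E=(G-G_1)^{a_1}(G-G_2)^{a_2}.
\end{equation}

Let $a_1$ be close to $\pm n$, with $n$ a large integer. Then $D/J$ is small and nonzero, so $h$, $G_1$, $G_1-G_2$ and $2G_1+J$ are nonzero. For generic $k,m$, so is $s$ at $G_1$. Let $G$ travel from the section to a small circle about $G_1$, once around it, and back. The radicals $s,\sigma$ and the function $e^{i(l+g)}$ return to their initial values, and
\[
\rho=2\pi a_1,\qquad \rho_J=4\pi C^2(1-C)h/D^3\ne0 .
\]
So the equations $a_1=\pm n$ define resonances. For each sign they give infinitely many values of $J^2/h$.

On these resonances $\Psi$ is a residue at $G_1$. We compute it from \eqref{eil} and the identity $G\sigma=\sqrt{-J(G+L)}$.

\medskip\noindent
(i) \emph{Let $c_3\ne0$.} Take $(\alpha,\beta)=(1,2)$. Then $H_1=-\frac12c_3s\sigma e^{ig}$, and $H_1dt\propto e^{-i\varphi}E^{-1}dG$. For $a_1=n$,
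\[
\Psi\propto\binom{n+2C-2}{n-1}e^{-i\varphi}
=\frac{2C(2C+1)\cdots(2C+n-2)}{(n-1)!}\,e^{-i\varphi}.
\]
This never vanishes, since $C>0$.

\medskip\noindent
(ii) \emph{Let $c_3=0$.} Take $(\alpha,\beta)=(\frac12,2)$. Then $H_1=c_2sJe^{i(g-l)}/(4G)$, and $H_1dt\propto e^{-2i\varphi}E^{-2}dG$. For $a_1=n$,
\[
\Psi\propto\binom{2n+4C-4}{2n-1}e^{-2i\varphi}
=\frac{(4C-2)(4C-1)\cdots(4C+2n-4)}{(2n-1)!}\,e^{-2i\varphi}.
\]
This vanishes only for $C=1/2$ and $C=1/4$, which are the tops of Kowalevski and of Goryachev--Chaplygin.

\medskip\noindent
(iii) \emph{Let again $c_3=0$.} Take $(\alpha,\beta)=(1,1)$ and $k\neq0$. Then $H_1=c_2k\sigma e^{il}/(2G)$, and
\[
H_1dt\propto e^{i\varphi}\frac{E\,dG}{G^2(T-h)},\qquad\text{while}\qquad
\frac{d}{dG}\,\frac{E}{T-h}=-\frac{G\,E}{(T-h)^2}.
\]
For $a_1=-n$, integration by parts gives
\[
\Psi\propto e^{i\varphi}\oint\frac{E\,dG}{(T-h)^2}\propto\binom{n-2C}{n+1}e^{i\varphi}.
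\]
This does not vanish for $C=1/4$.

\medskip
Lemma~\ref{res} therefore applies unless $c_3=0$ and $C=1/2$. The Kowalevski top is the only one left, and Proposition~\ref{PV} is proved.

\section{Varying the constants of motion}

We now prove Proposition~\ref{PE}. We show that an invariant line would keep the multipliers of periodic solutions constant along a direction in the $(k,m)$-plane. We then exhibit two periodic solutions for which this is impossible.

Suppose that $Z$ spans an invariant line in $\cE$ over $\overline\KK$. By Proposition~\ref{PV}, $Z\notin\cV$. Normalize it so that $Zk=1$ or $Zm=1$. Applying the relation $\nabla Z=\mu Z$ to $k$ or $m$ gives $\mu=0$. The same equations hold for the conjugates of $Z$ over $\KK$, and hence for their mean. So we may assume that $Z$ is rational. Then $Zk$ and $Zm$ are rational first integrals.

\begin{lemma}\label{rat}
Every rational first integral of a non-classical top lies in $\CC(p)$.
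\end{lemma}

\begin{proof}
Such an integral $\Phi$ is algebraic over $\CC(p)$, since otherwise $\cV\cap\ker d\Phi$ would contradict Proposition~\ref{PV}. Put $\Delta=\det(M,c,\gamma)$. Then $\KK=\CC(p,M)(\Delta)$, and $\Delta^2$ is the Gram determinant of $M,c,\gamma$. This is a polynomial in $M$ over $\CC(p)$, whose part of highest degree is $-(M\cdot M)T^2$. As $M\cdot M$ is irreducible, the polynomial is not a square over $\overline{\CC(p)}$. Hence $\CC(p)$ is algebraically closed in $\KK$.
\end{proof}

Thus $Z$ projects to a nonzero rational vector field
\[
\xi=\xi_1(p)\,\partial_k+\xi_2(p)\,\partial_m .
\]

The bivector $\Pi=Z\wedge F$ is preserved by the flow. Let $Q$ be the least common denominator of its components. The Lie derivative of $Q\Pi$ along $F$ is polynomial and equals $(FQ)\Pi$. Hence
\begin{equation}\label{Darb}
FQ=\Lambda Q
\end{equation}
for a polynomial $\Lambda$. Give $M$ weight $1$ and $\gamma$ weight $2$, so that $F$ raises weights by $1$. Comparing the highest and lowest weights in \eqref{Darb} shows that $\Lambda$ is a linear form in $M$. The part $Q_0$ of $Q$ of lowest degree in $\gamma$ satisfies $F_0Q_0=\Lambda Q_0$, where $F_0$ is the field \eqref{EP} with $c=0$.

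\begin{lemma}\label{iso}
Let a return map $P$ have a fixed point that depends holomorphically on $p$ and at which $Q\ne0$. Suppose that $1$ is not an eigenvalue of its differential $dP$ along the level of $p$. Then $\xi$ annihilates every holomorphic conjugacy invariant of $dP$.
\end{lemma}

\begin{proof}
Let the section be $x=\text{const}$. The field
\[
Z-\frac{Zx}{Fx}F=-\frac{\iota_{dx}\Pi}{Fx}
\]
is tangent to the section and holomorphic near the fixed point. It is preserved by $P$, because the flow preserves $Z$ modulo $F$. Its local flow therefore commutes with $P$, and covers the flow of $\xi$. So it conjugates the return maps on the corresponding levels, and carries the isolated fixed point of one to that of the other.
\end{proof}

It remains to find two such invariants whose Jacobian with respect to $(k,m)$ is not zero, since this forces $\xi=0$. We use the Euler scaling with a small fixed $\ep\ne0$, which only rescales $k$ and $m$. Take a point of a resonance where $\Psi_\varphi=0$ and $\Psi_{\varphi\varphi}\neq0$. By \eqref{ret} and the implicit function theorem, it continues to a fixed point of $P_\ep$, at which
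\begin{equation}\label{mult}
\det(dP_\ep-1)=\ep\,\rho_J\Psi_{\varphi\varphi}+O(\ep^2).
\end{equation}
The remainders are holomorphic in $p$, so it suffices to check the Jacobian of the leading terms.

\subsection{Treating the triaxial bodies}

The real tori of section \ref{tri} with $\delta=\delta_n$ fill a piece of the quadric $2T=\delta_nM\cdot M$. The polynomial $Q_0$ can vanish identically on only finitely many of these pieces. So we can choose two active resonances $n\neq n'$, and a generic real $p$, such that $Q_0$ is not identically zero on either torus.

Then $Q_0$ has no zero on these tori. Indeed, on the section $Q_0\circ P_0=\eta Q_0$, where $\eta=\exp\int\Lambda\,dt$ does not depend on $\varphi$. On the resonant torus $P_0$ is the identity, so $\eta=1$. Differentiating in $J$ there gives $\rho_J\,\partial_\varphi Q_0=\eta_JQ_0$. A nonzero solution of this linear equation has no zeros.

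Hence, for small $\ep\neq0$, we have $Q\ne0$ at the fixed points born from \eqref{Psitri}. The leading terms in \eqref{mult} are nonzero functions of $h$ times
\[
\sqrt{m-\frac{\delta_nk^2}{2h}}\qquad\text{and}\qquad\sqrt{m-\frac{\delta_{n'}k^2}{2h}} .
\]
These are independent functions of $(k,m)$ for $k\ne0$, as required.

\subsection{Treating the symmetric bodies}

We keep the normalization of section \ref{sym}, and first show that $Q$ has no zeros on a generic level of $p$. The map
\[
(M,\gamma)\mapsto(M_1,-M_2,-M_3,-\gamma_1,\gamma_2,\gamma_3)
\]
preserves $F$. So the product $\tilde Q$ of $Q$ and its transform satisfies $F\tilde Q=bM_1\tilde Q$ for a constant $b$. Its lowest part in $\gamma$ satisfies $F_0\tilde Q_0=bM_1\tilde Q_0$.

Along a generic solution of $F_0$, the angles $l,g$ are linear in $t$, and $\dot l=\nu L\ne0$. Hence $\tilde Q_0$ is a nonzero finite sum of exponentials in $t$. By its differential equation it is also a constant times $\exp\bigl(-bG\sigma\cos l/(\nu L)\bigr)$, which is an entire function of infinite order unless $b=0$. So $b=0$, and $\tilde Q\in\CC(p)$ by Lemma~\ref{rat}. This proves the claim.

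Now take $(J,\varphi)=(L,l)$, and let $g$ go from $0$ to $2\pi$. Then
\[
G^2=2h-\nu L^2,\qquad \rho=2\pi\nu L/G,\qquad \rho_J=4\pi\nu h/G^3 .
\]
On the resonance $L=0$, formula \eqref{pot} gives $\Psi=(\pi c_2k/h)\cos\varphi$. The leading term of the first invariant \eqref{mult} is thus $k$ times a nonzero function of $h$. We need a second invariant whose leading term depends on $m$.

\medskip\noindent
\emph{Let $\nu\ne1$.} Use the resonance $\nu L=-G$, which may be complex. On it $G^2=2h(1-C)\neq0$, and $\sigma^2=1-\nu^{-2}\ne0$ because $\nu>-1$. Along the path $l+g=\varphi$, so
\[
\Psi=\text{const}+\frac{\pi c_2s}{G}\Bigl(1-\frac1\nu\Bigr)\cos\varphi .
\]
The leading term in \eqref{mult} is $s$ times a nonzero function of $h$, and it depends on $m$.

\medskip\noindent
\emph{Let $\nu=1$.} Use the rotation about the symmetry axis, $L=G$. Put
\[
\Theta=\tfrac12(G+L),\qquad \theta=l+g,\qquad I=G-L,\qquad x+iy=\sqrt{2I}\,e^{i(g-l)/2}.
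\]
These give canonical coordinates $(\Theta,\theta,x,y)$ that are regular at $I=0$, with $(\theta+2\pi,x,y)$ identified with $(\theta,-x,-y)$. In them $T=\Theta^2+I^2/4$. Solving $H_\ep=h$ for $\Theta$, we find that $x$ and $y$, as functions of $\theta$, are governed by the Hamiltonian
\[
-\Theta=-\sqrt{h-I^2/4}+\frac{\ep\,c\cdot\gamma}{2\sqrt{h-I^2/4}}+O(\ep^2).
\]
Let $P_\ep$ be the return map for one turn of $\theta$. At the origin $dP_0=-1$, so this fixed point continues to a periodic solution with $x,y=O(\ep)$. Along it, the Hessian of the first term is $O(\ep^2)$.

By \eqref{pot}, the mean of $c\cdot\gamma$ over $0\le\theta\le4\pi$ has the quadratic part
\[
U_2=-\frac{c_2s}{4\sqrt h}(x^2-y^2)-\frac{3c_3k}{4h}(x^2+y^2),\qquad s^2=m-\frac{k^2}{h}.
\]
Integrating the variational equations over this interval, to first order in $\ep$, gives
\[
\begin{split}
\det(dP_\ep^2-1)&=\frac{4\pi^2\ep^2}{h}\det\operatorname{Hess}U_2+O(\ep^3)\\
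&=\frac{\pi^2\ep^2}{h^3}\bigl(9c_3^2k^2-c_2^2(hm-k^2)\bigr)+O(\ep^3).
\end{split}
\]
The leading term depends on $m$, since $c_2\ne0$.

\medskip
In every case Lemma~\ref{iso} gives $\xi=0$, a contradiction. This proves Proposition~\ref{PE} and completes the proof of Theorem~\ref{main}.

\section{Final comments}

The method of \cite{MN} finds the tops of Euler, Lagrange and Kowalevski. It finds no other, in whatever Liouvillian direction one eliminates, apart from the reduction by scaling that every top admits. Kowalevski's conditions come from the vanishing of the three residues of section \ref{sym}. A nonzero residue produces a logarithm in the perturbed solution. So in this example Lie's method is obstructed by branching in complex time, as the Painlev\'e method is. The link between the two methods was another question raised in \cite{MN}.

The theorem has limits. It concerns positive moments of inertia and real $c$, whereas \cite{PS,MPS} allow complex parameters. It concerns time-independent integrals on open sets, and does not classify integrals on special levels, such as that of Goryachev and Chaplygin. It complements Ziglin's theorems without containing them, since a meromorphic function need not be Liouvillian.

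For the heavy gyrostat, algebraic fourth integrals were classified by Gavrilov \cite{Gav}. Does his list remain complete for Liouvillian integrals and eliminations? We leave this question open.

\end{document}
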